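\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fb}{{\mathfrak b}}
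\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fx}{{\mathfrak x}}
\newcommand{\fy}{{\mathfrak y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Cohomology tables and splitting]{Cohomology tables and splitting of vector bundles on multiprojective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Horrocks' criterion to sums of line bundles with unordered degrees on $\PP^{n_1}\times\cdots\times\PP^{n_r}$. Set $m=\min n_i$, and join two degrees of such a sum when they are incomparable. We prove that the sum is the only vector bundle with its cohomology table whenever the resulting graph omits some $3$-colourable graph with at most $m+2$ vertices. We also prove that, for given $m$, no other omitted graph yields a splitting criterion. The main tools are bigraded free resolutions and the bar complex.
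\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a classical theorem of Horrocks \cite{Ho}, the direct sums of line bundles on $\PP^n$ are exactly the vector bundles without intermediate cohomology. On a multiprojective space $X=\PP^{n_1}\times\cdots\times\PP^{n_r}$ with $r\ge2$ the line bundles themselves have intermediate cohomology, and the statement has to be modified. This has been done in two ways: by asking for fewer vanishings, and by prescribing the dimensions of the cohomology groups.

In the first direction, Costa and Mir\'o-Roig proved in \cite[Theorem 4.7]{CM} that a vector bundle $E$ on $X$ splits if $E(t_1,\ldots,t_r)$ is ACM whenever $-n_i\le t_i\le0$. The bundles obtained in this way are the sums of line bundles $\cO_X(t,\ldots,t)$. Ballico and Malaspina \cite{BM} and Miyazaki \cite{Mi} allowed summands close to this diagonal, and Schreyer \cite{Sc} characterized the sums of powers of any very ample line bundle.

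The second direction is due to Eisenbud, Erman and Schreyer. They asked in \cite[\S7]{EES} whether a vector bundle must split if it has the cohomology table of a sum $F$ of line bundles. They proved that it must when the degrees of the summands of $F$ are totally ordered in $\ZZ^r$ (\cite[Theorem 7.2]{EES}), and this is the result closest to ours. It was carried over to toric varieties by Brown and Sayrafi \cite{BS} and by Sayrafi \cite{Sa}, again for totally ordered summands.

The goal of this paper is to determine how many incomparable degrees can be allowed. We record them in a graph $\Gamma(F)$, whose vertices are the degrees of $F$ and whose edges are the incomparable pairs. The theorem of \cite{EES} is the case where $\Gamma(F)$ has no edges, and the bundles of \cite{CM} and \cite{Sc} also belong to this case. Set $m=\min n_i$. We prove that \emph{if a vector bundle $E\not\cong F$ has the cohomology table of $F$, then $\Gamma(F)$ contains every $3$-colourable graph with at most $m+2$ vertices} (see Theorem \ref{main}). For instance, $F$ is determined by its table as soon as each of its degrees is comparable with all but at most $m$ of the others (see Corollary \ref{cor}). There is no restriction on the rank or on the distance between the degrees.

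Our second goal is to show that this list of graphs is complete. On every product with at least two factors, there are non-split bundles with the table of an $F$ having only $m+2$ degrees. One might then expect the criterion to hold whenever the degrees form $m+1$ chains. This is false: for every $m$ there are non-split examples with three chains, provided another factor has large dimension. Hence \emph{omitting a graph forces splitting on all multiprojective spaces with $\min n_i=m$ if and only if that graph is $3$-colourable and has at most $m+2$ vertices} (see Theorem \ref{classification}).

\vspace{3mm}

The paper is organized as follows. Section 2 fixes the terminology and collects some standard facts on complexes. In Section 3 we study bigraded modules. We use the bar complex to locate generators of a module with a long resolution (Lemma \ref{bar}), and deduce that its Hilbert series has three mutually incomparable groups of positive terms in its numerator (Theorem \ref{three}). In Section 4 we prove the splitting criterion and construct the two families of examples (Propositions \ref{clique} and \ref{chains}). We close in \S5 with the questions that remain open.

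\vskip 4mm \noindent {\bf Notation.} We work over $\CC$. Throughout, $X=\PP^{n_1}\times\cdots\times\PP^{n_r}$ and $m=n_1=\min n_i\ge1$. We order $\ZZ^r$ componentwise, and a {\bf chain} is a totally ordered subset. We write $E(a)=E\otimes\cO_X(a)$ and $H^i_*(E)=\bigoplus_{a\in\ZZ^r}H^i(X,E(a))$. A vector bundle is {\bf split} if it is a direct sum of line bundles. Subgraphs need not be induced, and $K_{p,s,q}$ is the complete tripartite graph with parts of sizes $p$, $s$, $q$.

\section{Preliminaries}

We start with the objects that appear in the statement of the criterion.

\begin{definition}
(i) The {\bf cohomology table} of a vector bundle $E$ on $X$ is the collection of numbers $h^i(X,E(a))$ for $i\ge0$ and $a\in\ZZ^r$. We say that $E$ is {\bf determined by its table} if every vector bundle with the same table is isomorphic to $E$.

(ii) Let $F=\bigoplus_{d\in D}\cO_X(-d)^{c_d}$, with $D\subset\ZZ^r$ finite and all $c_d>0$. The elements of $D$ are the {\bf degrees} of $F$. The {\bf incomparability graph} $\Gamma(F)$ has vertex set $D$, and $d$, $d'$ are joined when neither $d\le d'$ nor $d'\le d$.
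\end{definition}

A split bundle can be recovered from the Hilbert series of its module of sections. So $F$ is determined by its table if and only if every bundle with that table splits.

\begin{notation}\label{rings}
Let $R=\CC[x_0,\ldots,x_m]$, let $A$ be a polynomial ring in finitely many variables $y_j$, and let $S=R\otimes_\CC A$. We give $S$ the bigrading $\deg x_i=(1,0)$, $\deg y_j=(0,1)$. The ideals generated by the $x_i$ and by the $y_j$ are $\fx$ and $\fy$, and $\fm=\fx+\fy$. For a finitely generated bigraded module $M$ we set $M^*=\Hom_S(M,S)$ and
\[\kappa_M(e)=\sum_j(-1)^j\dim\Tor_j^S(\CC,M)_e,\qquad e\in\ZZ^2.\]
These are the coefficients of the numerator of the Hilbert series of $M$.
\end{notation}

Suppose $r\ge2$. Write $X=\PP^m\times Y$ and take for $A$ the Cox ring of $Y$, graded by total degree. Then $X$ is the quotient of the open set $U\subset\operatorname{Spec}S$ where, for each factor, some coordinate is nonzero. The complement of $U$ has codimension at least $2$. For a vector bundle $E$, the module $M=H^0_*(E)$ consists of the sections of the pullback of $E$ to $U$. Hence $M$ is finitely generated, reflexive and locally free on $U$, and $M^*=H^0_*(E^*)$.

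We will use the following facts repeatedly. A complex of graded free modules is {\bf minimal} if its matrices have no nonzero constant entries.

\begin{lemma}\label{standard}
\begin{itemize}
\item[(1)] Let $0\to L_{m+1}\to\cdots\to L_0$ be a complex of finitely generated graded free $R$-modules whose homology in positive degrees has finite length. Then it is exact in positive degrees.
\item[(2)] If a minimal complex of finitely generated graded free modules over a polynomial ring is exact at $L_j\ne0$, then $L_{j-1}$ has a generator of smaller degree than all generators of $L_j$.
\item[(3)] Let $\cdots\to\cG_1\to\cG_0$ be a bounded complex of sheaves which is exact in positive degrees, and let $j\ge1$. If $H^i(\cG_{j+1+i})=0$ for all $i\ge1$, then $H^0(\cG_\bullet)$ is exact at position $j$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) is the acyclicity lemma of Peskine and Szpiro \cite{PS}. For (2), a generator of least degree of $L_j$ is not a boundary, so it has nonzero image in $L_{j-1}$. For (3), break the complex into short exact sequences.
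\end{proof}

\section{Bigraded resolutions and the bar complex}

In this section we keep Notation \ref{rings}, and all modules are finitely generated and bigraded. An element of degree $(a,b)$ is said to lie in {\bf column} $a$ and {\bf row} $b$. The first lemma finds generators of a module in many columns and rows, and controls their relative position.

\begin{lemma}\label{bar}
Let $M$ be an $S$-module and let $e=(e_1,e_2)\in\ZZ^2$. Assume that $\Tor_i^R(\CC,M)$ and $\Tor_i^A(\CC,M)$ vanish in all degrees $\le e$ for $i>0$, and that $\Tor^S_k(\CC,M)_e\ne0$. Write $k=u+v$ with $u,v\ge0$. Then there are integers
\[e_1\ge\alpha_0>\cdots>\alpha_u,\qquad e_2\ge\beta_0>\cdots>\beta_v\]
such that:
\begin{itemize}
\item[(1)] for each $i$, $(M/\fx M)_{(\alpha_i,b)}\ne0$ for some $b\le\beta_v-(u-i)$;
\item[(2)] for each $j$, $(M/\fy M)_{(a,\beta_j)}\ne0$ for some $a\le\alpha_u-(v-j)$.
\end{itemize}
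\end{lemma}
\begin{proof}
We compute $\Tor^S(\CC,M)_e$ with the tensor product of the normalized bar resolutions of $\CC$ over $R$ and over $A$. The resulting complex $B$ has one summand for each pair of sequences of integers
\[\mathbf a=(e_1=a_0>\cdots>a_h),\qquad \mathbf b=(e_2=b_0>\cdots>b_l).\]
This summand has homological degree $h+l$ and equals
\[R_{a_0-a_1}\otimes\cdots\otimes R_{a_{h-1}-a_h}\otimes A_{b_0-b_1}\otimes\cdots\otimes A_{b_{l-1}-b_l}\otimes M_{(a_h,b_l)}.\]
The differential is a signed sum of multiplication maps, each of which deletes one entry, other than the first, from $\mathbf a$ or from $\mathbf b$.

Let $B(i,\alpha;j,\beta)$ be the sum of the summands for which $\mathbf a$ has at most $i$ entries greater than $\alpha$ and $\mathbf b$ has at most $j$ entries greater than $\beta$. It is a subcomplex, and it grows with $\alpha$ and $\beta$. Fix $0\ne\xi\in H_k(B)$, and call $(i,\alpha;j,\beta)$ \emph{admissible} if $\xi$ is represented by a cycle of this subcomplex.

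For $i\le k$, the admissible values of $\alpha$ are bounded below, independently of $j$ and $\beta$. Indeed, if $M$ vanishes in all columns $\le\alpha$, then $B(i,\alpha;j,\beta)$ lies in the subcomplex defined by $h\le i-1$. Filter the latter by $h$. The graded pieces are sums of shifted bar complexes computing $\Tor^A(\CC,M)_{(a_h,e_2)}$, so they have homology only for $l=0$. Thus this subcomplex has no homology in degree $k$. In the same way, $\beta$ is bounded below when $j\le k$.

Since $B(u,e_1;v,e_2)=B$, we can choose a minimal pair $(\alpha,\beta)$ such that $(u,\alpha;v,\beta)$ is admissible. For $0\le i\le u$, the quadruple $(i,e_1;v,\beta)$ is admissible, because it puts no condition on $\mathbf a$. Let $\alpha_i\le e_1$ be the least integer for which $(i,\alpha_i;v,\beta)$ is admissible. Then $\alpha_u=\alpha$, and $\alpha_{i+1}<\alpha_i$ because
\[B(i,\alpha_i;v,\beta)\subset B(i+1,\alpha_i-1;v,\beta).\]
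Likewise, let $\beta_j$ be the least integer for which $(u,\alpha;j,\beta_j)$ is admissible. Then $e_2\ge\beta_0>\cdots>\beta_v=\beta$.

By the choice of $\alpha_i$, the quotient
\[B(i,\alpha_i;v,\beta)/B(i,\alpha_i-1;v,\beta)\]
has nonzero homology in degree $k$. Its summands have $a_i=\alpha_i$, and the maps deleting one of $a_1,\ldots,a_i$ are zero on it. Filter it by $l$. The associated graded complex is a direct sum over $a_0,\ldots,a_i$ and $\mathbf b$. Each summand is a vector space tensored with the bar complex for $\Tor^R(\CC,M)_{(\alpha_i,b_l)}$, shifted by $i+l$. Its homology therefore lies in degree $i+l$ and is a sum of copies of $(M/\fx M)_{(\alpha_i,b_l)}$.

It follows that $(M/\fx M)_{(\alpha_i,b_l)}\ne0$ for some $\mathbf b$ with $l=k-i=v+(u-i)$ and with at most $v$ entries greater than $\beta$. Then $b_v\le\beta$, and so $b_l\le\beta-(u-i)$. This proves (1), and the proof of (2) is symmetric.
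\end{proof}

We will apply the lemma to the following class of modules.

\begin{definition}
A reflexive $S$-module $M$ is {\bf balanced} if:
\begin{itemize}
\item[(a)] $M$ and $M^*$ are free over $R$;
\item[(b)] $\kappa_{M^*}(-e)=\kappa_M(e)$ for all $e\in\ZZ^2$;
\item[(c)] $M$ is locally free outside $V(\fx)$.
\end{itemize}
\end{definition}

\begin{proposition}\label{balanced}
Let $X=\PP^m\times Y$ have at least two factors, and let $\pi:X\to Y$ be the projection. Let $E$ be a vector bundle with the cohomology table of a split bundle $F$. Assume that $\pi_*E(a,0)$ and $\pi_*E^*(a,0)$ split for all $a\gg0$. Then $M=H^0_*(E)$ is balanced. If $E$ does not split, then $\pd M\ge m$.
\end{proposition}
\begin{proof}
By Serre duality, $E^*$ has the table of $F^*$. So $M$ and $M^*$ have the Hilbert series of two mutually dual free modules, which gives (b).

By the K\"unneth formula $H^i_*(F)=0$ for $0<i<m$, and hence the same holds for $E$. Tensor the Koszul complex of $x_0,\ldots,x_m$, which is exact on $X$, with any twist of $E$, and apply Lemma \ref{standard} (3) with $j=1$. We get $\Tor_1^R(\CC,M)=0$, so $M$ is free over $R$. The same argument applies to $M^*$, and (a) follows.

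If $M$ is free, then $E$ splits and (c) is clear. Assume that $M$ is not free. Let $\fq$ be a minimal prime of its non-free locus and let $h$ be its height. The prime $\fq$ is bihomogeneous, and $1\le\pd M_\fq\le h-2$ since $M$ is reflexive. For $1\le j\le h-2$ we have
\[\Ext^j_S(M,S)_\fq\cong H^{j+1}_{\fq S_\fq}(M^*_\fq),\]
because both sides are the $j$-th cohomology of the vector bundle $M^*$ on the punctured spectrum of $S_\fq$. So every $j\ge1$ with $\Ext^j_S(M,S)_\fq\ne0$ satisfies
\begin{equation}\label{depths}
\depth M^*_\fq-1\le j\le h-\depth M_\fq,
\end{equation}
and there is at least one such $j$.

If $\fq\supset\fx$, both depths are at least $m+1$ by (a).

Suppose $\fq\not\supset\fx$. By hypothesis, the columns of $M$ and $M^*$ of large index are free $A$-modules. Hence $M_\fq$ and $M^*_\fq$ are flat over $A$, and both depths are at least the height $h'$ of $\fp=\fq\cap A$. As $\fq\notin U$, the prime $\fp$ contains all the variables of some factor of $Y$, so $h'\ge m+1$. The prime induced by $\fq$ in the fibre over $\fp$ is homogeneous and does not contain all the $x_i$, so $h\le h'+m$. Now \eqref{depths} gives $m\le h'-1\le j\le h-h'\le m$. Therefore $h=2m+1$.

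In both cases \eqref{depths} gives $m\le j\le h-m-1$. This shows that $\pd M\ge m$ and that the non-free locus has codimension at least $2m+1$. It also shows that $\Ext^j_S(M,S)$ has codimension at least $2m+2$ for all $j\ge1$ other than $m$. On the other hand, dualizing a free resolution of $M$ and using (b), we obtain
\[\sum_{j\ge1}(-1)^j\kappa_{\Ext^j_S(M,S)}=0.\]
Comparing the orders of the poles at $1$ of the Hilbert series for the total grading, we see that $\Ext^m_S(M,S)$ has codimension at least $2m+2$ as well. So $h=2m+1$ is impossible. Thus $\fq\supset\fx$, which proves (c).
\end{proof}

We can now prove the main result of this section. For points of $\ZZ^2$ we write $(a,b)\prec(a',b')$ when $a<a'$ and $b>b'$. This relation is transitive, and two related points are incomparable.

\begin{theorem}\label{three}
Let $M$ be a balanced module with $\pd M\ge m$, and let $p,s,q$ be positive integers with $p+s+q=m+2$. Then $\{e\in\ZZ^2\mid\kappa_M(e)>0\}$ has subsets $D_1$, $D_2$, $D_3$, with $p$, $s$, $q$ elements respectively, such that $d_1\prec d_2\prec d_3$ for all $d_i\in D_i$.
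\end{theorem}
\begin{proof}
Removing a free summand preserves the hypotheses and does not increase $\kappa=\kappa_M$. So we may assume that $M$ has no free summand.

Let $P_\bullet$ be the minimal free resolution of $M$, and let $Q^\bullet$ be the dual of the minimal free resolution of $M^*$. As in Horrocks' construction \cite{Ho}, we splice them along $M=M^{**}$:
\[C:\quad\cdots\to P_1\to P_0\to Q^0\to Q^1\to\cdots.\]
This bounded complex is minimal, since $M$ has no free summand. By (b), $\kappa(e)$ is the alternating count of the generators of degree $e$ in $P_\bullet$, and also in $Q^\bullet$.

By (a), $P_\bullet/\fx P_\bullet$ is a minimal free resolution over $A$, and it is the direct sum of its columns. The same is true of the resolution of $M^*$. Lemma \ref{standard} (2) shows that the generators in the least row of a column all belong to $P_0$, and dually for $Q^0$. Hence:
\begin{itemize}
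\item[(I)] if $b$ is the least row of a generator of $P_\bullet$ in column $a$, then $\kappa(a,b)>0$;
\item[(II)] if $b$ is the greatest row of a generator of $Q^\bullet$ in column $a$, then $\kappa(a,b)>0$.
\end{itemize}

Set $k=s+q-1=m+1-p$. Since $k\le m$, we have $P_k\ne0$. Let $b^*$ be the least row of a generator of $P_k$. By Lemma \ref{standard} (2) again, the modules $P_j$ with $j>k$ have no generators in the rows $\le b^*$.

By (c), the complex $C$ becomes split exact after inverting any $x_i$. So each row $C^{(b)}$ of $C/\fy C$ is a minimal complex of free $R$-modules with homology of finite length. For $b\le b^*$ its first $m+2$ terms are
\begin{equation}\label{row}
0\to P_k^{(b)}\to\cdots\to P_0^{(b)}\to Q^{0,(b)}\to\cdots\to Q^{p-1,(b)}.
\end{equation}
By Lemma \ref{standard} (1), this complex is exact except at its last term. In particular, $\Tor_i^A(\CC,M)$ vanishes in the rows $\le b^*$ for $i>0$, and:
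\begin{itemize}
\item[(III)] if $b\le b^*$ and $a$ is the least column of a generator of $P_\bullet$ in row $b$, then $\kappa(a,b)>0$.
\end{itemize}

We first construct $D_1$. Let $a^*$ be the least column of a generator of $P_\bullet$ in the rows $\le b^*$, and let $b\le b^*$ be a row where it is attained. Applying Lemma \ref{standard} (2) to the successive terms of \eqref{row}, we find generators of $Q^0,\ldots,Q^{p-1}$ in $p$ distinct columns, all smaller than $a^*$. By (II), each of these columns contains a point where $\kappa>0$. Let $D_1$ consist of one such point from each. The complex $P_\bullet$ has a generator wherever $\kappa\ne0$. So, by the definition of $a^*$,
\[a<a^*\quad\text{and}\quad b>b^*\qquad\text{for all }(a,b)\in D_1.\]

Next we apply Lemma \ref{bar}, with $u=q$ and $v=s-1$, to the degree $e$ of a generator of $P_k$ in row $b^*$. For $0\le j\le s-1$, part (2) gives a generator of $P_0$ in row $\beta_j\le b^*$ and in a column $\le\alpha_u$. By (III) we obtain a set $D_2$ of $s$ points where $\kappa>0$, with
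\[a^*\le a\le\alpha_u\quad\text{and}\quad\beta_v\le b\le b^*\qquad\text{for all }(a,b)\in D_2.\]
For $0\le i\le q-1$, part (1) gives a generator of $P_0$ in column $\alpha_i$ and in a row $<\beta_v$. By (I) we obtain a set $D_3$ of $q$ points where $\kappa>0$, with
\[a>\alpha_u\quad\text{and}\quad b<\beta_v\qquad\text{for all }(a,b)\in D_3.\]
These three sets have the required properties.
\end{proof}

\section{Splitting vector bundles and sharpness of the criterion}

We begin this section with the splitting criterion, which follows from Theorem \ref{three} by induction on the number of factors.

\begin{theorem}\label{main}
Let $X=\PP^{n_1}\times\cdots\times\PP^{n_r}$ and $m=\min n_i$. Let $F$ be a split bundle and $E$ a vector bundle on $X$ such that
\[h^i(X,E(a))=h^i(X,F(a))\qquad\text{for all }i\ge0,\ a\in\ZZ^r.\]
Assume that some $3$-colourable graph with at most $m+2$ vertices is not a subgraph of $\Gamma(F)$. Then $E\cong F$.
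\end{theorem}
\begin{proof}
Since $m+2\ge3$, every such graph is a subgraph of some $K_{p,s,q}$ with $p,s,q\ge1$ and $p+s+q=m+2$. So it suffices to show that, if $E$ does not split, then $\Gamma(F)$ contains all these $K_{p,s,q}$. For $r=1$, $E$ splits by Horrocks' theorem. Let $r\ge2$, and let $\pi:X=\PP^m\times Y\to Y$ be the projection.

For $a\gg0$, the higher direct images of $E(a,0)$ and $F(a,0)$ vanish. Then $\pi_*E(a,0)$ is a vector bundle with the table of $\pi_*F(a,0)$. The latter is split, and its degrees are the projections to $\ZZ^{r-1}$ of the degrees of $F$. Suppose that $\pi_*E(a,0)$ does not split for one such $a$. The factors of $Y$ have dimension at least $m$, so by induction $\Gamma(\pi_*F(a,0))$ contains $K_{p,s,q}$. Two degrees with incomparable projections are incomparable, and hence $\Gamma(F)$ contains $K_{p,s,q}$. The same reasoning applies to $E^*$, since $\Gamma(F^*)\cong\Gamma(F)$.

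We may therefore assume the hypotheses of Proposition \ref{balanced}. Then $M=H^0_*(E)$ is balanced and $\pd M\ge m$. As $M$ has the Hilbert series of $H^0_*(F)$, the points where $\kappa_M>0$ are the images of the degrees of $F$ under the order preserving map
\[d\longmapsto(d_1,d_2+\cdots+d_r).\]
Choosing a preimage of each point in the three sets of Theorem \ref{three}, we get a copy of $K_{p,s,q}$ in $\Gamma(F)$.
\end{proof}

Each choice of the omitted graph gives an explicit criterion. We record three of them.

\begin{corollary}\label{cor}
A split bundle $F$ on $X$ is determined by its table in each of the following cases:
\begin{itemize}
\item[(i)] each degree of $F$ is incomparable with at most $m$ of the others, for instance if $F$ has at most $m+1$ degrees;
\item[(ii)] for any two incomparable degrees, fewer than $m$ degrees are incomparable with both;
\item[(iii)] all but at most $(m-1)/3$ of the degrees lie in the union of two chains.
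\end{itemize}
\end{corollary}
\begin{proof}
The graph $\Gamma(F)$ omits, respectively, the star with $m+1$ edges, the graph $K_{1,1,m}$, and the disjoint union of $\lfloor(m+2)/3\rfloor$ triangles.
\end{proof}

\begin{example}
(1) On $\PP^2\times\PP^3$, the bundle $\cO(-3,4)^a\oplus\cO^b\oplus\cO(4,-3)^c$ is determined by its table for all $a,b,c$, although no two of its degrees are comparable.

(2) On $\PP^m\times\PP^n$ with $n\ge m$, take any sum of line bundles $\cO(mi+j,mi-j)$ with $i\in\ZZ$ and $0\le j\le m$. Two degrees are incomparable only when they have the same $i$, so Corollary \ref{cor} (i) applies. The number of degrees is arbitrary, and it may take $m+1$ chains to cover them.
\end{example}

Our next goal is to show that Theorem \ref{main} holds for no other graph. All the examples will be syzygy bundles of the following kind.

\begin{proposition}\label{syzygy}
Let $X=\PP^m\times\PP^n$ with $n\ge m$, and let $S$ be its Cox ring. Let $N\ne0$ be a finitely generated bigraded $S$-module, annihilated by a power of $\fx$, with $\dim N\le n-m$. Let $L_\bullet$ be its minimal free resolution. Then there is a non-split vector bundle on $X$ with the cohomology table of $\widetilde L_{m+1}$.
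\end{proposition}
\begin{proof}
Let $Z$ and $Z'$ be the image and the kernel of $L_{m+1}\to L_m$. Since $\widetilde N=0$, we have an exact sequence of vector bundles
\begin{equation}\label{ses}
0\to\widetilde Z'\to\widetilde L_{m+1}\to\widetilde Z\to0.
\end{equation}
We will show that $H^j_*(\widetilde L_{m+1})\to H^j_*(\widetilde Z)$ is surjective for all $j$.

For an ideal $I$, the iterated connecting map $H_I^{i-m-1}(N)\to H^i_I(Z)$ is bijective for $i<\operatorname{grade}I$ and injective for $i=\operatorname{grade}I$. The ideals $\fx$, $\fy$, $\fm$ have grades $m+1$, $n+1$, $m+n+2$. In particular, $H^i_\fx(Z)=0$ for $i\ne m+1$. Moreover, $H^j_\fm(N)=H^j_\fy(N)$ for all $j$, and this module vanishes for $j>n-m$. Hence the natural map
\[H^i_\fm(Z)\longrightarrow H^i_\fy(Z)\]
is bijective for $i\le n$, is injective for $i=n+1$, and has zero source for $n+2\le i\le m+n+1$.

Put $\fb=\fx\cap\fy$ and consider the Mayer--Vietoris sequence
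\[\cdots\to H^i_\fm(Z)\to H^i_\fx(Z)\oplus H^i_\fy(Z)\to H^i_\fb(Z)\to H^{i+1}_\fm(Z)\to\cdots.\]
For $i\le m+n$, it shows that $H^i_\fb(Z)$ is the sum of the images of $H^i_\fx(Z)$ and $H^i_\fy(Z)$. The first is needed only for $i=m+1$, and the second only for $i=n+1$. The functors $H^{m+1}_\fx$ and $H^{n+1}_\fy$ are right exact, so $H^i_\fb(L_{m+1})\to H^i_\fb(Z)$ is surjective for $i\le m+n$. This proves our assertion for $0<j<m+n$. We also get $H^0_\fb(Z)=H^1_\fb(Z)=0$, so $H^0_*(\widetilde Z)=Z$, and the assertion holds for $j=0$. For $j=m+n$ it is automatic.

Thus the cohomology sequences of all twists of \eqref{ses} break into short exact sequences, and $E=\widetilde Z\oplus\widetilde Z'$ has the table of $\widetilde L_{m+1}$. Finally, $\pd N\ge\operatorname{codim}N\ge2m+2$. So the summand $Z$ of $H^0_*(E)$ is not free, and $E$ does not split.
\end{proof}

The bound $m+2$ on the number of vertices is now easily seen to be sharp.

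\begin{proposition}\label{clique}
Every $X$ with at least two factors carries a split bundle with exactly $m+2$ degrees which is not determined by its table.
\end{proposition}
\begin{proof}
On $\PP^m\times\PP^{n_2}$, apply Proposition \ref{syzygy} to $N=\CC$. Then $L_\bullet$ is the Koszul complex, and the degrees of $L_{m+1}$ are $(i,m+1-i)$ for $0\le i\le m+1$. Now pull both bundles back to $X$. Their tables still agree by the K\"unneth formula, and restriction to $\PP^m\times\PP^{n_2}\times\{\mathrm{pt}\}$ shows that they are not isomorphic.
\end{proof}

To show that $3$-colourability is needed, we look for a module $N$ such that the degrees of $L_{m+1}$ lie in two rows and one column. The first ingredient is a sequence of bundles on $\PP^1$ whose splitting type jumps at a prescribed index.

\begin{lemma}\label{jump}
Let $\theta\ge0$ be an integer. There are an integer $l\ge1$, a finite set $\Sigma\subset\PP^l$ and an extension
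\[0\to\cO\boxtimes\cO_\Sigma\to\cU\to(\cO(m+2)\boxtimes\cO)^{m+1}\to0\]
on $\PP^1\times\PP^l$ with the following property. The bundle $U_t=\pr_{1*}\cU(0,t)$ is a sum of copies of $\cO$ and $\cO(1)$ for $0\le t\le\theta$, and a sum of copies of $\cO(m+1)$ and $\cO(m+2)$ for $t>\theta$.
\end{lemma}
\begin{proof}
Choose $l$ with $\binom{l+\theta+1}{l}\ge(m+1)^2\binom{l+\theta}{l}$. Let $\Sigma$ be the disjoint union of $(m+1)^2$ sets $\Sigma_i$, each consisting of $\binom{l+\theta}{l}$ general points. Then no nonzero form of degree $\le\theta$ vanishes on any one $\Sigma_i$, while $\Sigma$ imposes independent conditions on the forms of each degree $>\theta$.

Put $V=H^0(\PP^1,\cO(m))$ and $W=\CC^{m+1}$. Since $H^1(\PP^1,\cO(-m-2))=V^*$, an extension as in the statement is given by a bilinear form on $V\times W$ for each point of $\Sigma$. Choose a basis $(g_i)$ of $(V\otimes W)^*$ consisting of nondegenerate forms, and use $g_i$ at the points of $\Sigma_i$.

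For $t\ge0$ we get an exact sequence on $\PP^1$,
\[0\to H^0(\cO_\Sigma(t))\otimes\cO\to U_t\to W\otimes H^0(\cO_{\PP^l}(t))\otimes\cO(m+2)\to0.\]
So the summands of $U_t$ have degrees between $0$ and $m+2$, and
\begin{align*}
H^0(U_t(-2))&=\ker\bigl(V\otimes W\otimes H^0(\cO_{\PP^l}(t))\to H^0(\cO_\Sigma(t))\bigr),\\
H^1(U_t(-m-2))&=\operatorname{coker}\bigl(W\otimes H^0(\cO_{\PP^l}(t))\to V^*\otimes H^0(\cO_\Sigma(t))\bigr).
\end{align*}
Let $t\le\theta$. Pairing an element of the kernel with $g_i$ gives a form of degree $t$ vanishing on $\Sigma_i$, which must be zero. Hence the kernel is zero and all summands have degree at most $1$. Let $t>\theta$. Then the cokernel is zero, since the $g_i$ are nondegenerate, and all summands have degree at least $m+1$.
\end{proof}

We convert these bundles into $R$-modules of finite length by pushing forward a Koszul complex of multilinear forms. This is the method used by Eisenbud and Schreyer \cite{ES} to construct pure resolutions, applied here in a family.

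\begin{lemma}\label{family}
There is a nonzero coherent sheaf $\cM$ on a projective space, endowed with the structure of a sheaf of graded $R$-modules, such that:
\begin{itemize}
\item[(1)] $\cM$ is $0$-regular, and $M_t=H^0(\cM(t))$ is an $R$-module of finite length for $t\ge0$;
\item[(2)] $\Tor_t^R(\CC,M_t)$ is concentrated in degree $m$ for $1\le t\le m$.
\end{itemize}
\end{lemma}
\begin{proof}
For $m=1$, take $\cM=\CC$ on a point. Let $m\ge2$ and $T=(\PP^1)^{m-1}$. Choose $2m$ multilinear forms with no common zero on $\PP^m\times T$, which has dimension $2m-1$. We view their Koszul complex as a complex $\cK$ of sheaves of graded $R$-modules on $T$, with
\[\cK_a=\textstyle\bigwedge^a\CC^{2m}\otimes R(-a)\otimes\cO_T(-a,\ldots,-a),\qquad0\le a\le2m.\]
It becomes exact after inverting any $x_i$. So, for a vector bundle $\cG$ on $T$, the complex $\Phi(\cG)=\mathbf R\Gamma(T,\cK\otimes\cG)$ has homology of finite length.

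Let $\cL=\cO_T(z_1-1,\ldots,z_{m-1}-1)$ with $\tau-1\le z_\tau\le\tau+m+1$ for all $\tau$. We compute $\Phi(\cL)\otimes_R^{\mathbf L}\CC$ by the K\"unneth formula. The minimal free complex representing $\Phi(\cL)$ has generators of degree $a$ exactly when $0\le a\le2m$ and $a$ is none of the $z_\tau$. They lie in homological degree
\[j(a)=a-\#\{\tau\mid z_\tau<a\}.\]
For such an $a$, the inequality $z_\tau<a$ forces $\tau\le a$, and it holds whenever $\tau\le a-m-1$. Thus $0\le j(a)\le m+1$. By Lemma \ref{standard} (1), $\Phi(\cL)$ is a nonzero module of finite length, and this complex is its resolution.

Now let $1\le t\le m$ and $\sigma=m-t$, and suppose that
\begin{equation}\label{roots}
z_\tau\in\{\tau-1,\tau\}\ \text{ for }\tau\le\sigma,\qquad z_\tau\in\{\tau+m,\tau+m+1\}\ \text{ for }\tau>\sigma.
\end{equation}
For $a$ different from all the $z_\tau$, a direct count gives
\[j(a)=\begin{cases}0&\text{if }a\le\sigma,\\ a-\sigma&\text{if }\sigma<a\le\sigma+m+1,\\ m+1&\text{if }a>\sigma+m+1.\end{cases}\]
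So under \eqref{roots}, $\Tor_t^R(\CC,\Phi(\cL))$ is concentrated in degree $\sigma+t=m$.

For $\tau=1,\ldots,m-1$ in turn, set $w_\tau=l_1+\cdots+l_{\tau-1}$ and apply Lemma \ref{jump} with $\theta=w_\tau+m-\tau$. This gives $l_\tau$, a set $\Sigma_\tau$ and a sheaf on $\PP^1\times\PP^{l_\tau}$. Let $\cU_\tau$ be its twist by $\cO(\tau-2,w_\tau)$. Put $\Pi=\prod\PP^{l_\tau}$, in its Segre embedding, and on $T\times\Pi$ consider $\cU_1\boxtimes\cdots\boxtimes\cU_{m-1}$. We define
\[\cM=\mathbf R\pr_{\Pi*}\bigl(\pr_T^*\cK\otimes(\cU_1\boxtimes\cdots\boxtimes\cU_{m-1})\bigr).\]

The exterior product has a finite filtration with quotients $\cL\boxtimes\cN$. Here $\cL$ is as above, with $z_\tau\in\{\tau-1,\tau+m+1\}$, and $\cN$ is an exterior product whose $\tau$-th factor is $\cO_{\Sigma_\tau}$ or $\cO(w_\tau)$. Consequently $\cM$ is a nonzero coherent sheaf, and it is an iterated extension of the sheaves $\Phi(\cL)\otimes_\CC\cN$.

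Each $\cN$ is $0$-regular. Indeed, suppose $H^i(\cN(-i))\ne0$ with $i>0$. Then $i=\sum_{\tau\in J}l_\tau$ for a nonempty set $J$ such that $w_\tau-i\le-l_\tau-1$ for all $\tau\in J$. For $\tau=\max J$ this contradicts $i\le w_\tau+l_\tau$. Hence $\cM$ is $0$-regular, and (1) holds.

For $t\ge0$, neither $\cM(t)$ has higher cohomology nor $\cU_\tau(0,t)$ has higher direct images on $\PP^1$. Pushing forward to $T$ first, we find
\[M_t\cong\Phi\bigl(\pr_{1*}\cU_1(0,t)\boxtimes\cdots\boxtimes\pr_{1*}\cU_{m-1}(0,t)\bigr).\]
For $1\le t\le m$, Lemma \ref{jump} shows that the argument of $\Phi$ is a sum of line bundles satisfying \eqref{roots}. This proves (2).
\end{proof}

\begin{proposition}\label{chains}
For every $m\ge1$ there is an integer $n(m)\ge m$ with the following property. For all $n\ge n(m)$, some split bundle on $\PP^m\times\PP^n$ whose degrees lie in the union of three chains is not determined by its table.
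\end{proposition}
\begin{proof}
Let $\cM$ be the sheaf of Lemma \ref{family}, on a projective space with coordinates $\zeta_1,\ldots,\zeta_g$. Put $c=g+m$ and $n(m)=cg-1$. Let $A$ have $n+1\ge cg$ variables, arrange $cg$ of them in a $c\times g$ matrix $(y_{ih})$, and set $\ell_i=\sum_hy_{ih}\zeta_h$.

On the chart $\zeta_h\ne0$, the elements $\ell_i/\zeta_h$ can replace the $y_{ih}$ as polynomial variables. So they form a regular sequence on $\cM\otimes_\CC A$. The Koszul complex of the $\ell_i$, with terms
\[\cG_j=\textstyle\bigwedge^j\CC^c\otimes\cM(m+1-j)\otimes A(-j),\]
is therefore exact in positive degrees. For $1\le j\le m$ and $i\ge1$ we have $H^i(\cM(m-j-i))=0$, by regularity (\cite[Lecture 14]{Mu}). Lemma \ref{standard} (3) then gives an exact sequence of bigraded $S$-modules
\begin{equation}\label{partial}
G_{m+1}\to\cdots\to G_1\to G_0\to N\to0,
\end{equation}
where $G_j=\bigwedge^j\CC^c\otimes M_{m+1-j}\otimes A(-j)$ and $N$ is defined as the cokernel.

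The module $N$ is annihilated by a power of $\fx$. It is nonzero, because its row $0$ is $M_{m+1}$ and $\cM(m+1)$ is globally generated. Regularity also gives $M_{m+1}=\sum_h\zeta_hM_m$. So the support of $N$ in $\operatorname{Spec}A$ lies in the locus where $(y_{ih})$ has rank less than $g$, which has codimension $c-g+1=m+1$. Thus $\dim N\le n-m$, and Proposition \ref{syzygy} applies.

It remains to locate the degrees of $\widetilde L_{m+1}$, which are those of $\Tor^S_{m+1}(\CC,N)$. Breaking \eqref{partial} into short exact sequences, we see that each of them occurs in $\Tor^S_{m+1-j}(\CC,G_j)$ for some $0\le j\le m+1$. This space is a sum of copies of $\Tor^R_{m+1-j}(\CC,M_{m+1-j})$, placed in row $j$. For $1\le j\le m$ it lies in column $m$, by Lemma \ref{family} (2). So all the degrees belong to
\[(\ZZ\times\{0\})\cup(\{m\}\times\ZZ)\cup(\ZZ\times\{m+1\}),\]
which is a union of three chains.
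\end{proof}

Putting the criterion and the examples together, we obtain the announced characterization.

\begin{theorem}\label{classification}
Let $m\ge1$ and let $\Delta$ be a finite graph. The following conditions are equivalent:
\begin{itemize}
\item[(i)] On every multiprojective space with $\min n_i=m$, every split bundle $F$ such that $\Delta$ is not a subgraph of $\Gamma(F)$ is determined by its table.
\item[(ii)] $\Delta$ is $3$-colourable and has at most $m+2$ vertices.
\end{itemize}
\end{theorem}
\begin{proof}
$(ii)\Rightarrow(i)$ is Theorem \ref{main}. If (i) holds, then $\Delta$ is a subgraph of $\Gamma(F)$ for the bundles $F$ of Propositions \ref{clique} and \ref{chains}. The first graph has $m+2$ vertices. The second is $3$-colourable, since a chain contains no edge.
\end{proof}

\section{Final comments}

Theorem \ref{classification} treats all products with a given smallest dimension at once. It remains true on a single $X$ with at least two factors if $m=1$, or if another factor has dimension at least $n(m)$, since the examples can be pulled back to $X$. On the remaining products with $r\ge2$, Theorem \ref{main} holds and the bound $m+2$ is sharp, but we have not shown that $3$-colourability is necessary. Our value of $n(m)$ is large and we have not tried to optimize it. The first open case is the following.

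\begin{question}
Is a split bundle on $\PP^2\times\PP^2$ determined by its table if no four of its degrees are pairwise incomparable?
\end{question}

The graph $\Gamma(F)$ forgets both the multiplicities and the exact position of the degrees. So our results do not decide, for every individual $F$, whether it is determined by its table. As a first step one may ask for a bound on the rank. Proposition \ref{syzygy}, applied to $N=S/(\fx,y_0,\ldots,y_m)$, gives examples of rank $\binom{2m+2}{m+1}$.

\begin{question}
Is every split bundle on $X$ of rank less than $\binom{2m+2}{m+1}$ determined by its table?
\end{question}

\end{document}
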